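\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Mg}{\mathfrak{M}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[The permanent of a random unitary matrix]{The moments of the permanent \\ of a random unitary matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hunter-Jones conjectured that the even moments of the permanent of a Haar-distributed $N\times N$ unitary matrix are asymptotically those of a complex Gaussian variable. This was known for the second and fourth moments. We prove it for every order. More precisely, we obtain:
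\begin{itemize}
\item the conjectured formula for the $2k$-th moment, uniformly for $k=o(N^{1/3})$,
\item its validity at the exponential scale for $k=o(N)$, and its failure when $k/N\to\tau>1$,
\item a phase transition for the moments of boson sampling probabilities with linearly many modes, with exact asymptotics below the threshold,
\item that $N$ single photons in a random $N$-mode interferometer form an approximate state $k$-design for $k=o(N^{1/3})$.
\end{itemize}
The method is similar in outline to the one used by Barhoumi-Andr\'eani for the characteristic polynomial. A duality produces an integral whose dimension depends on $k$ only, and this integral is rescaled as in a local limit theorem. The required domination is a new sharp inequality: $|\per B|^2\det(I-BB^*)\le 4^{-k}$ for every $k\times k$ contraction $B$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

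\section{Introduction}

\subsection{Historical motivations}

The permanent $\per A=\sum_\sigma\prod_iA_{i,\sigma(i)}$ is not a function of the eigenvalues of $A$, so most tools of random matrix theory do not apply to it. Its behaviour on the unitary group became a concrete question with the work of Aaronson and Arkhipov \cite{AA}. Let $U_M$ be Haar-distributed on the group of $M\times M$ unitary matrices, and let $A_{N,M}$ be its upper left $N\times N$ block. Then $|\per A_{N,M}|^2$ is the probability that $N$ single photons sent through the interferometer $U_M$ leave it in $N$ prescribed distinct modes. Set
\[
\Mg_k(N,M):=\Ee\,|\per A_{N,M}|^{2k},\qquad d:=\binom{M+N-1}{N}.
\]
Schur's lemma gives $\Mg_1(N,M)=1/d$.

When $M\to\infty$ first, the block becomes a Gaussian matrix. In that case Nezami \cite{Nez} showed that, for $k\ge3$, the normalised moments grow exponentially in $N$. The same article records a conjecture of Hunter-Jones, based on numerical experiments, according to which the opposite happens for $M=N$:
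\begin{equation}\label{HJ}
\Ee\,|\per U_N|^{2k}\approx k!\,\binom{2N-1}{N}^{-k}.
\end{equation}
The right side is the $k$-th moment of an exponential (Porter--Thomas) variable of mean $1/d$.

\subsection{Problems investigated in this article}

\subsubsection{The Hunter-Jones conjecture}
We read \eqref{HJ} as saying that the ratio of the two sides tends to $1$, and prove it in \S\ref{sub:HJ}.

\subsubsection{Submatrices}
If $M/N\to c\ge1$, one can ask whether the moments behave as for $M=N$ or as in the Gaussian case. We show in \S\ref{sub:trans} that for each $k\ge3$ the answer changes at a finite value of $c$.

\subsubsection{Large orders}
No range of $k$ is specified in \eqref{HJ}. Orders comparable with $N$ are studied in \S\ref{sub:large}.

\subsubsection{State designs}
The left side of \eqref{HJ} is the frame potential of the states produced by boson sampling. In \S\ref{sub:design} we deduce that these states imitate a uniform random unit vector of a space of dimension about $4^N$, although they depend on $N^2$ parameters only.

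\subsection{A prototype of result}

\begin{theorem}[The Hunter-Jones conjecture]\label{thm:HJ}
Uniformly for integers $1\le k\le N^{1/3}$,
\[
\Ee\,|\per U_N|^{2k}=k!\,\binom{2N-1}{N}^{-k}\exp\big(O(k^3/N)\big).
\]
\end{theorem}

The proof rests on the following deterministic statement.

\begin{theorem}[A sharp inequality for the permanent]\label{thm:ineq}
Let $1\le c\le 3/2$ and $k\ge1$. Every complex $k\times k$ matrix $B$ of operator norm at most $1$ satisfies
\[
|\per B|^2\det(I-BB^*)^c\le\left(\frac{c^c}{(1+c)^{1+c}}\right)^{k}.
\]
Equality holds for $B=(1+c)^{-1/2}I$.
\end{theorem}

\subsection{Comparison with the literature}

\begin{itemize}
\item The \emph{representation-theoretic method} of Nezami \cite{Nez} expands $\Mg_k(N,M)$ over Young diagrams. It gives the duality $\Mg_k(N,M)=\Mg_N(k,M)$, which is our starting point. It also gives the lower bound $\Mg_k(N,M)\ge\binom{d+k-1}{k}^{-1}$, which is one half of \eqref{HJ}.

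\item \emph{Two-copy computations} make the case $k=2$ explicit. Kolarovszki, Kaposi, Zimbor\'as and Oszmaniec \cite[Prop.~14]{KKZO} proved \eqref{HJ} for $k=2$. Other numbers of modes are treated there and by Mhiri et al.\ \cite{Mhiri}. To our knowledge, \eqref{HJ} was open for every $k\ge3$.

\item \emph{Numerical and replica studies} of random permanents are found in \cite{Riv} and \cite{FMPPS}. The lower tail of the Gaussian permanent, a different question, is bounded by Koehler and Leung \cite{KL}.

\item Among \emph{permanental inequalities}, that of Carlen, Lieb and Loss \cite{CLL} uses the Euclidean norms of the rows, and flat matrices of rank one are extremal. Bristiel and Caputo \cite{BC} treat $\ell^p$ norms, for which such matrices compete with the identity. The same competition occurs here. Their bounds ignore the phases of the entries, and we could not deduce Theorem~\ref{thm:ineq} from them.
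\end{itemize}

\subsection{Presentation of the method}

In \cite{BA}, Barhoumi-Andr\'eani computes moments of the characteristic polynomial of $U_N$ in three moves.
\begin{enumerate}
\item The Cauchy kernel exchanges $N$ with the order $k$ of the moment.
\item The directions along which the dual integrand is invariant are integrated out.
\item The remaining integral is rescaled as in a local limit theorem. The domination comes from a probabilistic representation by Gamma variables.
\end{enumerate}
Permanents are not considered in \cite{BA}, but we likewise dualise and then rescale. The duality leads to
\begin{equation}\label{dual}
\boxed{\ \Mg_k(N,M)=K_{M,k}\int_{\|B\|_\op<1}|\per B|^{2N}\det(I-BB^*)^{M-2k}\,dB\ }
\end{equation}
for $M\ge2k$, where $B$ is a $k\times k$ matrix and $K_{M,k}$ is explicit. The invariant directions form a torus, of which the permutations produce $k!$ copies. This is the origin of the factor $k!$ in \eqref{HJ}.

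The real difficulty is the domination, since the permanent must be controlled on the whole matrix ball. We write it as a Gaussian moment and integrate out one Gamma variable at a time.

\subsection{Advantages and drawbacks}

All local estimates are independent of the dimension, which allows $k$ to grow. We fall short on two points. For $k$ between $N^{1/3}$ and $N$ we do not decide whether the ratio in \eqref{HJ} tends to $1$. We also bound the thresholds of \S\ref{sub:trans} without computing them.

\subsection{Organisation of the paper}

\begin{itemize}
\item \textbf{Section \ref{sec:not}} fixes notations and states the classical facts that we use.
\item \textbf{Section \ref{sec:th}} proves \eqref{dual} and Theorem~\ref{thm:ineq}.
\item \textbf{Section \ref{sec:app}} treats the four problems above.
\item \textbf{Section \ref{sec:ult}} summarises the results and lists open questions.
\item \textbf{Annex \ref{sec:ann}} contains the local expansion and the domination.
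\end{itemize}

\section{Notations and prerequisites}\label{sec:not}

\subsection{General notations and conventions}

We write $\|\cdot\|$ for the Hilbert--Schmidt norm, and $\Dd_k$ for the set of $B\in\Cc^{k\times k}$ with $\|B\|_\op<1$. Permutations are identified with their matrices. For $c\ge1$, set
\[
\rho:=\frac1{1+c},\qquad \gamma(c):=\rho(1-\rho)^c=\max_{0\le x\le1}x(1-x)^c,\qquad F_c(B):=|\per B|^2\det(I-BB^*)^c .
\]
We denote by $\Pb(k,c)$ the assertion that $F_c\le\gamma(c)^k$ on $\Dd_k$. Theorem~\ref{thm:ineq} states that $\Pb(k,c)$ holds for all $k$ when $c\le3/2$.

When $N$ and $M$ are given, $c$ stands for $M/N$. Then
\begin{equation}\label{dgamma}
d\,\gamma(c)^N\le\binom{M+N}{N}\rho^N(1-\rho)^M\le1 ,
\end{equation}
and $d\,\gamma(c)^N=e^{o(N)}$ for bounded $c$, by Stirling's formula.

\subsection{Reminders on permanents}

For $X\in\Cc^{k\times k}$, let $\pi(X)$ be the restriction of $X^{\otimes k}$ to $\Sym^k\Cc^k$. Let $w$ be the unit vector $k!^{-1/2}\sum_\sigma e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(k)}$. Then $\per X=\langle w,\pi(X)w\rangle$. This gives $|\per X|\le\|X\|_\op^k$, and the inequality of Marcus and Newman \cite{MN}:
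\begin{equation}\label{MN}
|\per(XY)|^2\le\per(XX^*)\per(Y^*Y).
\end{equation}
If $P\ge0$ and $\xi$ is a centred circular complex Gaussian vector of covariance $P$, Wick's formula reads
\begin{equation}\label{wick}
\per P=\Ee\prod_i|\xi_i|^2 .
\end{equation}

\subsection{Schur functions and unitary integrals}

Let $s_\lambda(S)$ be the Schur function of the eigenvalues of $S$, and $H_\lambda$ the hook product. The Cauchy identity with one alphabet specialised to the exponential alphabet, and Schur orthogonality, give for $M\times M$ matrices $S,T$
\begin{equation}\label{cauchy}
e^{\tr S}=\sum_{\ell(\lambda)\le M}\frac{s_\lambda(S)}{H_\lambda},\qquad
\Ee\big[s_\lambda(U_MS)\,s_\mu(U_M^*T)\big]=\delta_{\lambda,\mu}\frac{s_\lambda(ST)}{s_\lambda(1^M)} ;
\end{equation}
see \cite[Ch.~I]{Mac} and \cite{Bal}. For $M\ge2k$, the block $A_{k,M}$ has Lebesgue density $K_{M,k}\det(I-BB^*)^{M-2k}$ on $\Dd_k$, where
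\begin{equation}\label{K}
K_{M,k}=\pi^{-k^2}\prod_{i,j=1}^k(M+1-i-j);
\end{equation}
see \cite{Col} and \cite[Ch.~II]{Hua}.

\subsection{A classical trick}

Let $\mu$ be a probability measure with a smooth positive density on a Euclidean ball, and let $f$ be smooth on this ball. Suppose that $\nu\propto e^f\mu$ has density $e^{-W}$ with $\mathrm{Hess}\,W\ge\Lambda>0$. Then
\begin{equation}\label{LSI}
0\le\log\int e^f\,d\mu-\int f\,d\mu\le\frac1{2\Lambda}\int|\nabla f|^2\,d\mu .
\end{equation}
Indeed, the middle term is the relative entropy of $\mu$ with respect to $\nu$. The upper bound is the Bakry--\'Emery logarithmic Sobolev inequality for $\nu$, which holds on convex sets \cite{BL}.

\section{Theory}\label{sec:th}

\subsection{Duality from the Cauchy kernel}

The next identity is due to Nezami \cite{Nez}. We give a short derivation in the manner of \cite{BA}, by extracting a Fourier coefficient from a kernel.

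\begin{theorem}[Size-moment duality]\label{thm:dual}
If $N,k\le M$, then $\Mg_k(N,M)=\Mg_N(k,M)$. In particular, \eqref{dual} holds when $M\ge2k$.
\end{theorem}

\begin{proof}
By \eqref{cauchy},
\[
\mathcal G(S,T):=\Ee\,e^{\tr(U_MS)+\tr(U_M^*T)}=\sum_{\ell(\lambda)\le M}\frac{s_\lambda(ST)}{H_\lambda^2\,s_\lambda(1^M)} .
\]
Thus $\mathcal G(S,T)$ depends only on the non-zero eigenvalues of $ST$. Let $X,X',Y,Y'$ be $N\times k$ matrices. Completing square matrices with zeros up to size $M$, we get
\[
\mathcal G(YX^T,\,X'Y'^T)=\mathcal G(X^TX',\,Y'^TY).
\]
With $A=A_{N,M}$ and $B=A_{k,M}$, this says
\[
\Ee\,e^{\tr(X^TAY)+\tr(Y'^TA^*X')}=\Ee\,e^{\tr(X'BX^T)+\tr(YB^*Y'^T)} .
\]
Take on both sides the coefficient of the product of all $4Nk$ entries of $X,X',Y,Y'$. The coefficient of $\prod_ix_iy_i$ in $\exp(x^TAy)$ is $\per A$. The left exponent is a sum over the $k$ columns, so the left side gives $\Ee|\per A|^{2k}$. The right exponent is a sum over the $N$ rows, so the right side gives $\Ee|\per B|^{2N}$.
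\end{proof}

\subsection{Eliminating one Gamma variable}

\begin{lemma}[Elimination]\label{lem:elim}
Let $P=\begin{pmatrix}a&b^*\\ b&P'\end{pmatrix}$ be Hermitian with $0\le P<I$, where $a>0$ is a scalar. Set $Q:=P'+bb^*/(1-a)$. Then $0\le Q<I$ and
\[
\per P\le\max_{j\ge0}\big\{(j+1)a(1-a)^j\big\}\,\per Q,\qquad \det(I-P^2)\le(1-a^2)\det(I-Q^2).
\]
\end{lemma}

\begin{proof}
Let $P_0:=P'-bb^*/a\ge0$. Let $\zeta$ be a complex Gaussian vector of covariance $P_0$, and $g$ an independent standard complex Gaussian variable. The vector $(\sqrt a\,g,\ \zeta+gb/\sqrt a)$ has covariance $P$. Write
\[
\prod_i\big(\zeta_i+zb_i/\sqrt a\big)=\sum_{j\ge0}\varphi_jz^j,\qquad p_j:=j!\,\Ee|\varphi_j|^2\ge0 .
\]
The phase of $g$ is uniform and $|g|^2$ is an independent $\mathrm{Gamma}(1)$ variable, so $\Ee\,g^i\bar g^j=j!\,\delta_{ij}$. By \eqref{wick}, for $u\ge0$,
\[
\per(P_0+ubb^*/a)=\sum_jp_ju^j,\qquad \per P=a\sum_j(j+1)p_j .
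\]
For $u=1/(1-a)$ the matrix on the left is $Q$. Comparing the two sums term by term gives the first inequality.

The matrix $I-Q$ is a Schur complement of $I-P>0$. Hence $Q<I$ and $\det(I-P)=(1-a)\det(I-Q)$. Moreover
\[
\det(I+P)=(1+a)\det\big(I+P'-bb^*/(1+a)\big)\le(1+a)\det(I+Q).
\]
The product of the last two relations is the second inequality.
\end{proof}

\begin{remark}
Expansions of the permanent of a positive matrix with non-negative coefficients go back to Lieb \cite{Lieb}. The choice $u=2$ gives $\per P\le a\per(P'+bb^*/a)$, a bound of the kind iterated by Laddha and Pittu \cite{LP}. Our choice of $u$ makes the same matrix $Q$ appear in $\det(I-P)$.
\end{remark}

\subsection{Changing the exponent}

For $B\in\Dd_k$, let $X:=B/\sqrt\rho$ and let $x_1,\dots,x_k\in[0,1+c)$ be the eigenvalues of $XX^*$. Since $1-\rho x=(1-\rho)\big(1+(1-x)/c\big)$,
\begin{equation}\label{resc}
\frac{F_c(B)}{\gamma(c)^k}=|\per X|^2\exp\sum_jg_c(x_j),\qquad g_c(x):=c\log\Big(1+\frac{1-x}c\Big)\le1-x .
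\end{equation}

\begin{lemma}[Monotonicity in $c$]\label{lem:mono}
Suppose that $\Pb(k,c'')$ holds and $1\le c\le c''$. Then, for $B\in\Dd_k$,
\[
F_c(B)\le\gamma(c)^k\exp\Big(-\frac{c''-c}{8c''^2}\sum_j(1-x_j)^2\Big).
\]
In particular, $\Pb(k,c)$ holds.
\end{lemma}

\begin{proof}
Applying $\Pb(k,c'')$ to $X/\sqrt{1+c''}$ gives $|\per X|^2\le\exp(-\sum_jg_{c''}(x_j))$. For $s\in[c,c'']$, the number $y=(1-x_j)/s$ lies in $(-1,1]$. Therefore
\[
\partial_sg_s(x_j)=\int_0^y\frac{v\,dv}{(1+v)^2}\ge\frac{y^2}8\ge\frac{(1-x_j)^2}{8c''^2}.
\]
Integrate in $s$ and use \eqref{resc}.
\end{proof}

\subsection{The sharp inequality}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
We may assume $B\in\Dd_k$, and $c=3/2$ by Lemma~\ref{lem:mono}. Write $B=VP$ with $V$ unitary and $0\le P<I$. By \eqref{MN} applied to $VP^{1/2}$ and $P^{1/2}$,
\[
|\per B|^2\le\per(VPV^*)\per(P).
\]
Both matrices on the right have the singular values of $B$ as eigenvalues. It is thus enough to show that
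\begin{equation}\label{psd}
\per(P)\det(I-P^2)^{c/2}\le\gamma(c)^{k/2}\qquad\text{whenever }0\le P<I .
\end{equation}
If $P_{11}=0$, the first row vanishes and there is nothing to prove. Otherwise, Lemma~\ref{lem:elim} and induction on $k$, starting from the empty matrix, reduce \eqref{psd} to
\[
\theta_j(a):=(j+1)\,a(1-a)^j(1-a^2)^{3/4}\le\gamma(3/2)^{1/2}=0.4311\ldots\qquad(j\ge0,\ 0<a<1).
\]
For $j=0$, this is the definition of $\gamma$. For $j\ge3$, we have $\theta_j\le(j/(j+1))^j\le27/64<0.422$.

For $j=1,2$, the function $\log\theta_j$ is concave and lies below its tangents. We compute
\[
\theta_1(0.41)=0.4214\ldots,\quad(\log\theta_1)'(0.41)=0.0048\ldots,
\]
\[
\theta_2(0.3)=0.4108\ldots,\quad(\log\theta_2)'(0.3)=-0.0183\ldots
\]
Hence $\theta_1,\theta_2\le0.422\,e^{0.02}<0.431$ on $(0,1)$.
\end{proof}

\begin{remark}
For $c=1$ no numerical evaluation is needed, since $(j/(j+1))^j\le1/2=\gamma(1)^{1/2}$ for all $j\ge1$. We use the room between $1$ and $3/2$ to obtain stability from Lemma~\ref{lem:mono}.
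\end{remark}

\section{Applications}\label{sec:app}

\subsection{The Hunter-Jones conjecture}\label{sub:HJ}

Theorem~\ref{thm:HJ} is the case $M=N$, $c'=1$, $c''=3/2$ of the following result, whose hypothesis is then supplied by Theorem~\ref{thm:ineq}.

\begin{theorem}[Moments of the permanent of a block]\label{thm:main}
Fix $1\le c'<c''<\infty$. Suppose that $N\le M\le c'N$, that $k\le N^{1/3}$, and that $\Pb(k,c'')$ holds. Then
\[
\Mg_k(N,M)=\frac{k!}{d^k}\left(\frac{(M+N)^2}{4MN}\right)^{k(k-1)/2}\exp\big(O(k^3/N)\big),
\]
where the implicit constant depends only on $c'$ and $c''$.
\end{theorem}

\begin{proof}
We may take $N$ large. All constants below depend only on $c'$ and $c''$.

Let $\Es_k$ be the Euclidean space of complex $k\times k$ matrices with real diagonal. Let $\varepsilon\in(0,1/8]$ be a small constant, fixed in Step~3. For each permutation $\sigma$, define the cell
\begin{equation}\label{cell}
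\mathcal C_\sigma:=\big\{\sqrt\rho\,D(I+E)\sigma:\ D\text{ diagonal unitary},\ E\in\Es_k,\ \|E\|\le\varepsilon\big\}.
\end{equation}
The cells lie in $\Dd_k$. They are disjoint, because $\sigma$ is determined by the largest entry of each row. They all contribute equally to \eqref{dual}.

\smallskip
\emph{Step 1: outside the cells.} Let $N':=N-2k/c=(M-2k)/c$. Since $|\per B|\le1$, the integrand of \eqref{dual} is at most $F_c(B)^{N'}$. The volume of $\Dd_k$ is $1/K_{2k,k}$, and by \eqref{K},
\[
K_{M,k}/K_{2k,k}\le M^{k^2}/k!^k\le(eM/k)^{k^2}.
\]
Also $\gamma(c)^{-1/c}=(1+1/c)(1+c)^{1/c}\le4$. With \eqref{dgamma}, this shows that a region where $F_c\le\gamma(c)^ke^{-\eta}$ contributes to \eqref{dual} at most
\begin{equation}\label{outer}
d^{-k}\,(44M/k)^{k^2}e^{-\eta N'} .
\end{equation}
By Lemma~\ref{lem:dom}, the complement of the cells is such a region for some constant $\eta>0$. As $k^2\le N^{2/3}$, its contribution is $O(d^{-k}e^{-\eta N/2})$.

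\smallskip
\emph{Step 2: integrating out the torus.} On $\mathcal C_{\mathrm{id}}$, write $D=\mathrm{diag}(e^{i\vartheta_j})$. Polar coordinates in the diagonal entries give
\[
dB=\rho^{k^2}\prod_j(1+E_{jj})\,d\vartheta\,dE .
\]
The integrand does not depend on $\vartheta$. Put
\begin{equation}\label{Phi}
L(E):=\log\det\Big(I-\frac{E+E^*+EE^*}{c}\Big),\qquad \Phi(E):=\log|\per(I+E)|^2+cL(E).
\end{equation}
Then $\det(I-BB^*)=(1-\rho)^ke^{L(E)}$. The $k!$ cells therefore contribute
\begin{equation}\label{cells}
k!\,K_{M,k}\,(2\pi)^k\rho^{k^2+Nk}(1-\rho)^{k(M-2k)}\int_{\|E\|\le\varepsilon}e^{N\Phi+\Psi}\,dE,
\end{equation}
where $\Ps i:=-2kL+\sum_j\log(1+E_{jj})$.

\smallskip
\emph{Step 3: rescaling.} By Lemma~\ref{lem:loc}, the Taylor series of $\Phi$ at $0$ is $-q+\Phi_3+\Phi_4+\cdots$, with
\begin{equation}\label{q}
q(E):=2\Big(1+\frac1c\Big)\sum_jE_{jj}^2+\sum_{i<j}\Big(|E_{ij}-\overline{E_{ji}}|^2+\frac1c|E_{ij}+\overline{E_{ji}}|^2\Big)\ge\frac2c\|E\|^2 .
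\end{equation}
Let $\mu\propto e^{-Nq}dE$ be the associated Gaussian law. Let $\mu_\varepsilon$ be $\mu$ conditioned on $\|E\|\le\varepsilon$, and set $f:=N(\Phi+q)+\Psi$.

Under $\mu$, the variable $N\|E\|^2$ is bounded by a constant times a $\chi^2$ variable with fewer than $2k^2$ degrees of freedom. So $\mu(\|E\|>\varepsilon)$ is exponentially small in $N$, and $\int\|E\|^r\,d\mu=O((k^2/N)^{r/2})$ for each fixed $r$.

Lemma~\ref{lem:loc} gives, on the ball $\|E\|\le\varepsilon$,
\begin{align*}
f&=N(\Phi_3+\Phi_4+\Phi_5)+(1+4k/c)\tr E+O\big(N\|E\|^6+k\|E\|^2\big),\\
|\nabla f|&\le N|\nabla\Phi_3|+O\big(N\|E\|^3+k^{3/2}+k\|E\|\big),\\
\|\mathrm{Hess}\,f\|_\op&=O(N\varepsilon+k).
\end{align*}
Fix $\varepsilon$ so small that $\mathrm{Hess}(Nq-f)\ge N/c$ for large $N$. Odd terms have mean zero under $\mu_\varepsilon$. By Lemma~\ref{lem:gauss} and $k^3\le N$,
\[
\int f\,d\mu_\varepsilon=O\Big(\frac{k^3}N+\frac{k^6}{N^2}\Big)=O\Big(\frac{k^3}N\Big),\qquad
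\frac1N\int|\nabla f|^2\,d\mu_\varepsilon=O\Big(\frac{k^3}N\Big).
\]
Now \eqref{LSI} yields $\log\int e^fd\mu_\varepsilon=O(k^3/N)$. Up to a factor $e^{O(k^3/N)}$, the integral in \eqref{cells} is therefore
\[
\int_{\Es_k}e^{-Nq}\,dE=\Big(\frac{\pi c}{2N(1+c)}\Big)^{k/2}\Big(\frac{\pi^2c}{4N^2}\Big)^{k(k-1)/2}.
\]

\smallskip
\emph{Step 4: the constant.} We have $K_{M,k}=(M/\pi)^{k^2}e^{O(k^3/N)}$ and $k^2=k+2\binom k2$. So \eqref{cells} equals $k!\,\Delta^k\,\Gamma^{k(k-1)/2}e^{O(k^3/N)}$, where
\[
\Delta:=2M\rho^{N+1}(1-\rho)^{M-2}\sqrt{\frac{\pi c}{2N(1+c)}},\qquad
\Gamma:=\frac{M^2\rho^2}{\pi^2(1-\rho)^4}\cdot\frac{\pi^2c}{4N^2}=\frac{(1+c)^2}{4c}\ge1 .
\]
The assertion $\Pb(1,c'')$ is trivially true, and $\Mg_1=1/d$. The case $k=1$ of the computation thus gives $\Delta=d^{-1}e^{O(1/N)}$. The contribution of Step~1 is negligible in comparison, and the theorem follows.
\end{proof}

\subsection{The transition in the number of modes}\label{sub:trans}

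Define $c^*_k:=\sup\{c\ge1:\Pb(k,c)\text{ holds}\}$. Let $\bar c=2.23\ldots$ be the solution of $\gamma(\bar c)=e^{-2}$.

\begin{theorem}[Phase transition for the moments]\label{thm:trans}
Fix $k\ge1$, and let $N\to\infty$ with $M\ge N$ and $M/N\to c<\infty$.
\begin{enumerate}
\item If $c<c_k^*$, then $\displaystyle d^k\,\Mg_k(N,M)\to k!\Big(\frac{(1+c)^2}{4c}\Big)^{k(k-1)/2}$.
\item If $c>c^*_k$, then $\displaystyle\liminf\frac1N\log\big(d^k\,\Mg_k(N,M)\big)>0$.
\end{enumerate}
The sequence $(c^*_k)$ is non-increasing, its terms are finite for $k\ge3$, and
\[
3/2\le\lim_{k\to\infty}c_k^*\le\bar c .
\]
\end{theorem}

\begin{proof}
For (1), choose $c<c'<c''<c^*_k$. Then $\Pb(k,c'')$ holds by Lemma~\ref{lem:mono}, and Theorem~\ref{thm:main} applies.

For (2), there is $B_0\in\Dd_k$ with $F_c(B_0)>\gamma(c)^k$. By continuity, there are $\delta>0$ and a fixed ball around $B_0$ on which the integrand of \eqref{dual} exceeds $\gamma(c)^{kN}e^{\delta N}$ for large $N$. We conclude with $K_{M,k}\ge\pi^{-k^2}$ and $d=\gamma(c)^{-N}e^{o(N)}$.

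Testing $\Pb(k+1,c)$ on $B\oplus\sqrt\rho$ gives $\Pb(k,c)$, so the thresholds do not increase. They are at least $3/2$ by Theorem~\ref{thm:ineq}.

Finally, let all the entries of $B$ equal $x/k$, with $x^2=k/(k+c)$. Then
\[
F_c(B)=\frac{k!^2}{k^k}\cdot\frac{c^c}{(k+c)^{k+c}} .
\]
As $c\to\infty$, the ratio $F_c(B)/\gamma(c)^k$ tends to $k!^2/k^k$, which exceeds $1$ for $k\ge3$. As $k\to\infty$, $F_c(B)^{1/k}$ tends to $e^{-2}$, which exceeds $\gamma(c)$ for $c>\bar c$. In both cases $\Pb(k,c)$ eventually fails.
\end{proof}

\subsection{Large orders}\label{sub:large}

\begin{theorem}[Orders comparable with $N$]\label{thm:large}
\leavevmode
\begin{enumerate}
\item If $N\le M\le3N/2$ and $k\le M/2$, then
\[
1\le d^k\,\Mg_k(N,M)\le(44M/k)^{k^2}.
\]
In particular, $\Mg_k(N,M)^{1/k}=d^{-1}e^{o(N)}$ when $k=o(N)$.
\item If $M=N$ and $k/N\to\tau>1$, then
\[
\liminf\frac1{N^2}\log\frac{d^k\,\Mg_k(N,N)}{k!}\ge J(\tau):=\tau\log(4\tau)-(1+\tau)\log(1+\tau)>0 .
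\]
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), the lower bound is Jensen's inequality. The bound \eqref{outer} only used $M\ge2k$. By Theorem~\ref{thm:ineq} it applies with $\eta=0$ to the whole of $\Dd_k$, which gives the upper bound.

For (2), let $\psi:=\pi(U_N)w$. This is a unit vector of $\mathcal H:=\Sym^N\Cc^N$, a space of dimension $d$. Set $\varrho_k:=\Ee\,(\psi\psi^*)^{\otimes k}$. If $\psi'$ is built from an independent copy $U_N'$, then $\langle\psi,\psi'\rangle=\per(U_N^*U'_N)$. Hence
\begin{equation}\label{frame}
\tr\varrho_k=1,\qquad\tr\varrho_k^2=\Mg_k(N,N).
\end{equation}
The coordinates of $\psi^{\otimes k}$ are homogeneous polynomials of degree $Nk$ in $N^2$ variables. Therefore
\begin{equation}\label{rank}
\operatorname{rank}\varrho_k\le R:=\binom{N^2+Nk-1}{Nk},
\end{equation}
and $\Mg_k(N,N)\ge1/R$. Stirling's formula gives $\log(d^k/(k!R))=N^2(J(\tau)+o(1))$. The function $J$ is strictly convex with $J(0^+)=J(1)=0$, so it is positive for $\tau>1$.
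\end{proof}

\begin{remark}
Take $k$ equal to a small multiple of $N$ in (1) and apply Markov's inequality. For every $s>0$ one gets $\delta>0$ such that $\Pp(d\,|\per A_{N,M}|^2\ge e^{sN})\le e^{-\delta N^2}$, for large $N$ and $M\le3N/2$.
\end{remark}

\subsection{State designs from linear optics}\label{sub:design}

The vector $\psi$ above is the state of $N$ single photons after a Haar-random $N$-mode interferometer. Let $\Pi_k$ be the projector onto $\Sym^k\mathcal H$, of rank $D_k:=\binom{d+k-1}{k}$. For a uniform unit vector of $\mathcal H$, the analogue of $\varrho_k$ is $\Pi_k/D_k$. The trace distance between the two measures how well $k$ copies distinguish the two ensembles; see \cite{AE} for the notion of design.

\begin{theorem}[Approximate designs]\label{thm:design}
Uniformly for $k\le N^{1/3}$,
\[
\big\|\varrho_k-\Pi_k/D_k\big\|_1=O\big(k^{3/2}N^{-1/2}\big).
\]
If $k/N\to\tau>1$, this norm tends to its maximal value $2$.
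\end{theorem}

\begin{proof}
The operator $\varrho_k$ is supported in $\Sym^k\mathcal H$. By Cauchy--Schwarz and \eqref{frame},
\[
\|\varrho_k-\Pi_k/D_k\|_1^2\le D_k\tr(\varrho_k-\Pi_k/D_k)^2=D_k\,\Mg_k(N,N)-1 .
\]
Since $D_k=(d^k/k!)\,e^{O(k^2/d)}$, Theorem~\ref{thm:HJ} gives the first claim.

For the second, test against the projector onto the range of $\varrho_k$. By \eqref{rank}, the norm is at least $2(1-R/D_k)$. Moreover $R/D_k\le k!R/d^k\to0$.
\end{proof}

\section{Ultimate remarks}\label{sec:ult}

\subsection{Summary of the regimes}

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Modes & Order & $d^k\,\Mg_k(N,M)/k!$ & Theorem\\ \hline
$M=N$ & $k=o(N^{1/3})$ & tends to $1$ & \ref{thm:HJ}\\ \hline
$M/N\to c<c_k^*$ & $k$ fixed & tends to $\big((1+c)^2/4c\big)^{k(k-1)/2}$ & \ref{thm:trans}\\ \hline
$M/N\to c>c_k^*$ & $k\ge3$ fixed & at least $e^{\delta N}$ & \ref{thm:trans}\\ \hline
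$M\le3N/2$ & $k=o(N)$ & $e^{o(kN)}$ & \ref{thm:large}\\ \hline
$M=N$ & $k/N\to\tau>1$ & at least $e^{\delta N^2}$ & \ref{thm:large}\\ \hline
\end{tabular}
\end{center}

\subsection{Partial conclusion and future work}

The duality reduces each moment to a variational problem on a matrix ball. Two questions about this problem remain.

\begin{question}
Is $c^*_k$ the value of $c$ at which the flat matrix of rank one overtakes the identity? This would give $\lim c^*_k=\bar c$. All normalised moments would then stay bounded as long as $d$ grows at an exponential rate below that of $e^{2N}$.
\end{question}

\begin{question}
Do \eqref{HJ} and the design property hold for all $k=o(N)$? An answer seems to require an expansion of $\per(I+E)$ when $E$ is small in operator norm only.
\end{question}

\appendix

\section{Local expansion and domination}\label{sec:ann}

Throughout, $\Phi$, $L$ and $q$ are given by \eqref{Phi} and \eqref{q}. Norms of derivatives are taken with respect to the Hilbert--Schmidt norm. No constant depends on $k$.

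\subsection{Expansion near the identity}

\begin{lemma}[Dimension-free expansion]\label{lem:loc}
Let $c\ge1$.
\begin{enumerate}
\item For $E\in\Cc^{k\times k}$ with $\|E\|\le1/8$, we have $\per(I+E)=\exp(\tr E+O(\|E\|^2))$.
\item On the ball of radius $1/8$ in $\Es_k$, the derivatives of orders $2$ to $6$ of $\Phi$ and $L$ are bounded by an absolute constant. The linear part of $L$ is $-(2/c)\tr E$.
\item The Taylor series of $\Phi$ is $-q+\Phi_3+\Phi_4+\cdots$, with $\Phi_r$ homogeneous of degree $r$. Moreover $|\nabla\Phi_3|=O(\|E\|_\op\|E\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|E\|\le1/4$. Set $G_{ij}:=E_{ij}/(1+E_{ii})$ for $i\ne j$, and $G_{ii}:=0$. Then $\|G\|\le1/3$ and
\[
\per(I+E)=\per(I+G)\prod_i(1+E_{ii}).
\]
Let $|G|$ be the matrix of the moduli of the entries of $G$. The cycles of length $r\ge2$ have total absolute weight at most $\tr|G|^r/r\le\|G\|^r/r$. Decomposing permutations into cycles gives
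\[
|\per(I+G)-1|\le\exp\Big(\sum_{r\ge2}\frac{3^{-r}}r\Big)-1<0.1 .
\]
Hence $\Lambda(E):=\log\per(I+E)-\tr E$ is holomorphic and bounded by an absolute constant on this ball.

Similarly, put $Z=E+E'+EE'$ and $h(E,E'):=c\log\det(I-Z/c)+\tr Z$. For $\|E\|,\|E'\|\le1/4$, this function is holomorphic and bounded by $\sum_{r\ge2}\|Z\|^r/r$.

Cauchy's estimates along complex lines, together with polarisation, bound all derivatives of fixed order of $\Lambda$ and $h$ on the balls of radius $1/8$. On $\Es_k$,
\[
\Phi=2\re\Lambda(E)-\|E\|^2+h(E,E^*),\qquad cL=h(E,E^*)-2\tr E-\|E\|^2 .
\]
Both $\Lambda$ and $h$ vanish to second order at $0$. This proves (1) and (2).

Let $T$ and $S$ be the diagonal and off-diagonal parts of $E$. The cycle decomposition gives
\[
\Lambda=\tfrac12\big(\tr S^2-\tr T^2\big)+\Big(\tfrac13\tr T^3-\tr(TS^2)+\tfrac13\tr S^3\Big)+O(\|E\|^4).
\]
The quadratic part of $h(E,E^*)$ is $-\|E+E^*\|^2/(2c)$. Adding the quadratic terms yields $-q$.

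The cubic part $\Phi_3$ is a bounded combination of traces of words of length three in $T,S,S^*$. The gradient of such a trace is bounded by a sum of Hilbert--Schmidt norms of products of two letters. As $\|T\|_\op,\|S\|_\op\le2\|E\|_\op$, we obtain (3).
\end{proof}

\begin{lemma}[Gaussian averages]\label{lem:gauss}
Let $\mu\propto e^{-Nq}dE$ on $\Es_k$, with $1\le c\le c'$. Then
\[
\int|\nabla\Phi_3|^2\,d\mu=O(k^3/N^2),\qquad\int\Phi_4\,d\mu=O(k^3/N^2).
\]
\end{lemma}

\begin{proof}
Under $\mu$, the diagonal entries and the pairs $(E_{ij},E_{ji})$, $i<j$, are independent centred Gaussians with variances $O(1/N)$. The Hermitian and anti-Hermitian parts of $E$ are thus Gaussian Wigner matrices, and $\int\|E\|_\op^4\,d\mu=O(k^2/N^2)$. Also $\int\|E\|^4\,d\mu=O(k^4/N^2)$. The first bound follows from Lemma~\ref{lem:loc}(3) and Cauchy--Schwarz.

Expand $\Phi_4$ into monomials in the $E_{ij}$ and $\overline{E_{ij}}$. The coefficients are bounded, by Lemma~\ref{lem:loc}(2). Associate with each monomial the graph whose edges are the unordered pairs $\{i,j\}$ that occur in it.

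For every splitting of the indices, $\Phi(E'\oplus E'')=\Phi(E')+\Phi(E'')$. So only monomials with a connected graph appear. A monomial has non-zero mean only if each of its edges occurs at least twice. It then has at most two distinct edges, hence at most three vertices. There are $O(k^3)$ such monomials, and each has mean $O(N^{-2})$.
\end{proof}

\subsection{Unitary matrices with a large permanent}

Statements of the following type were proved by Aaronson and Nguyen \cite{AN} and by Berkowitz and Devlin \cite{BD}, for permanents that are not too small. We need a version in Hilbert--Schmidt norm for permanents close to $1$.

\begin{lemma}[Stability]\label{lem:unit}
There is an absolute $\delta_0>0$ with the following property. If $V$ is unitary and $|\per V|\ge1-\delta$ with $\delta\le\delta_0$, then $\|V-D\sigma\|^2\le20\delta$ for some diagonal unitary $D$ and some permutation $\sigma$.
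\end{lemma}

\begin{proof}
For a unitary $W$, let $\omega(W)$ be the Hilbert--Schmidt norm of its off-diagonal part. If $\omega(W)\le1/2$, we can write $W=D_0(I+E)$ with $D_0$ diagonal unitary, $E\in\Es_k$ and $\omega(W)\le\|E\|\le2\omega(W)$. Then $L(E)=0$. Lemma~\ref{lem:loc} with $c=1$ gives an absolute $\omega_0>0$ such that
\begin{equation}\label{gap}
\omega(W)\le\omega_0\quad\Longrightarrow\quad|\per W|^2=e^{\Phi(E)}\le e^{-\omega(W)^2}.
\end{equation}

Write $\pi(V)w=(\per V)\,w+v$, with $v\perp w$ and $\|v\|^2\le2\delta$. For every diagonal unitary $D$, we have $\pi(D)w=(\det D)w$. Therefore
\[
|\per(V^*DV)|=\big|\,|\per V|^2\det D+\langle v,\pi(D)v\rangle\big|\ge1-4\delta .
\]
For small $\delta_0$, \eqref{gap} shows that $\omega(V^*DV)^2$ never lies in the non-empty interval $(10\delta,\omega_0^2]$. This quantity is continuous on the connected group of diagonal unitaries and vanishes at $D=I$. It is therefore at most $10\delta$ for all $D$.

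Averaging over $D$ gives
\[
10\delta\ge k-\sum_{i,j}|V_{ij}|^4\ge\sum_j\Big(1-\max_i|V_{ij}|^2\Big).
\]
Each column thus has an entry of squared modulus greater than $1/2$, and these entries lie in distinct rows. Their positions and phases define $D\sigma$. Finally
\[
\|V-D\sigma\|^2=2\sum_j\Big(1-\max_i|V_{ij}|\Big)\le20\delta .\qedhere
\]
\end{proof}

\subsection{The domination}

\begin{lemma}[Uniform gap outside the cells]\label{lem:dom}
Let $1\le c\le c'<c''$ and $0<\varepsilon\le1/8$, and assume $\Pb(k,c'')$. There is $\eta>0$, depending only on $c',c'',\varepsilon$, such that $F_c(B)\le\gamma(c)^ke^{-\eta}$ for every $B\in\Dd_k$ outside the cells \eqref{cell}.
\end{lemma}

\begin{proof}
Suppose that $F_c(B)>\gamma(c)^ke^{-\eta}$, with $\eta$ small. We show that $B$ lies in a cell.

Write $X=B/\sqrt\rho=VP$, with $V$ unitary and $P\ge0$. By Lemma~\ref{lem:mono},
\[
\|P-I\|\le\|P^2-I\|=O(\sqrt\eta).
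\]
Put $s:=\frac12\tr(P^2-I)=\tr(P-I)+O(\eta)$. Lemma~\ref{lem:loc}(1) gives
\[
\per P=e^{s+O(\eta)},\qquad\per P^2=e^{2s+O(\eta)} .
\]
Hence $\pi(P)w=(\per P)\,w+v$, where $\|v\|^2=\per P^2-(\per P)^2=O(\eta e^{2s})$. By \eqref{resc},
\[
e^{-\eta/2}\le e^{-s}|\per X|=e^{-s}\big|\langle w,\pi(V)\pi(P)w\rangle\big|\le e^{O(\eta)}|\per V|+O(\sqrt\eta).
\]
Thus $|\per V|\ge1-O(\sqrt\eta)$. By Lemma~\ref{lem:unit}, there are $D$ and $\sigma$ such that
\[
\|X-D\sigma\|\le\|P-I\|+\|V-D\sigma\|=O(\eta^{1/4}).
\]
So $X=D(I+E)\sigma$ with $\|E\|=O(\eta^{1/4})$. Moving the phases of the numbers $1+E_{jj}$ into $D$ makes the diagonal of $E$ real and does not increase $\|E\|$. For $\eta$ small enough, $\|E\|\le\varepsilon$ and $B\in\mathcal C_\sigma$.
\end{proof}

\end{document}
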